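# The moments of Hickerson's bound for the period of the continued fraction of √d

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(d)$ be the period length of the continued fraction of $\sqrt d$, and let $g(d)\ge T(d)$ be Hickerson's majorant. We prove an asymptotic formula for every positive real moment of $g$, with relative error $O(x^{-1/2+\varepsilon})$. For the first two moments we also find a secondary main term, which shows that the exponent $1/2$ is optimal in these cases. Finally we prove that $\sum_{d\le x}T(d)^r\ll x^{1+r/2}(\log x)^{2^{-r}-1}$ for every $r>0$.

## 1. Introduction

Put $T(d)=0$ when $d$ is a square. Hickerson [Hi] showed that $T(d)\le g(d)$, where
$$g(d)=\#\{(m,q)\in\mathbb N^2:\ m<\sqrt d,\ |q-\sqrt d|<m,\ q\mid d-m^2\}.$$

### Previous results

Battistoni, Grenié and Molteni [BGM] proved that, with $c_1=\frac43\log2$ and some $\theta=\theta(x)\in[0,1]$,
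$$\sum_{d\le x}g(d)=c_1x^{3/2}-2x-2\sqrt x+\theta\cdot(x+4\sqrt x),\qquad \sum_{d\le x}g(d)^2\le 11.9x^2+5x^{3/2}\log^2(4e^4x).$$
The best subsequent result we know of is due to Korolev [Ko], whose arXiv version we quote. Using trilinear Kloosterman sums, he proved
$$\sum_{d\le x}g(d)^2=c_0x^2+O(x^{2-1/54+\varepsilon}),\qquad c_0=\frac{13}{7}\frac{\zeta(2)}{\zeta(3)}\log^22 .$$
He credits the closed form of $c_0$ to the authors of [BGM]. It follows that $T(d)>\alpha\sqrt d$ for at most $(3c_0+o(1))x/\alpha^2$ integers $d\in(x,2x]$.

Two conjectures are proposed in [BGM]. The first is that $\sum_{d\le x}g(d)^r\asymp x^{1+r/2}(\log x)^{r-2}$ for $r\ge3$. The second is that $\sum_{d\le x}T(d)^r=o(x^{1+r/2})$ for $r=1,2$. Golubeva's theorem [Go], that the number of reduced forms of discriminant $4d$ has order $\sqrt d\,L(1,\chi_{4d})$, already points against the first conjecture, but it gives no asymptotic formula.

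### New results

**Theorem 1.** *For $x\ge2$,*
$$\sum_{d\le x}g(d)=c_1x^{3/2}-\frac32x+O(x^{3/4}\log^2x),\tag{1}$$
$$\sum_{d\le x}g(d)^2=c_0x^2-\frac{12\log 2}{\pi^2}\,x^{3/2}\log x+O(x^{3/2}).\tag{2}$$

Thus the error term in Korolev's formula has exact order $x^{3/2}\log x$.

Let $\rho_t(q)$ be the number of solutions of $m^2\equiv t\pmod q$. With $dt$ the Haar probability measure on $\mathbb Z_p$, put
$$\kappa=2\log2,\qquad \sigma_p(t)=\Big(1-\frac1p\Big)\sum_{k\ge0}\frac{\rho_t(p^k)}{p^k},\qquad C(r)=\prod_p\int_{\mathbb Z_p}\sigma_p(t)^r\,dt .$$
We shall see that the product converges absolutely for every $r\in\mathbb C$. It is positive for real $r$.

**Theorem 2.** *For every $r\in\mathbb C$ and $\varepsilon>0$,*
$$\sum_{d\le x,\ d\ne\square}\Big(\frac{g(d)}{\kappa\sqrt d}\Big)^r=C(r)\,x+O_{r,\varepsilon}(x^{1/2+\varepsilon}).\tag{3}$$
*In particular, for every real $r>0$,*
$$\sum_{d\le x}g(d)^r=\frac{\kappa^rC(r)}{1+r/2}\,x^{1+r/2}+O_{r,\varepsilon}(x^{(1+r)/2+\varepsilon}).\tag{4}$$

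This disproves the first conjecture. By Theorem 1, the exponent $(1+r)/2$ is best possible for $r=1$ and $r=2$. The next result proves the second conjecture.

**Theorem 3.** *For every real $r>0$,*
$$\sum_{d\le x}\big(T(d)/\sqrt d\big)^r\ll_r x(\log x)^{2^{-r}-1}.$$
*Consequently, for each fixed $\alpha>0$, at most $x(\log x)^{-1+o(1)}$ integers $d\le x$ satisfy $T(d)>\alpha\sqrt d$.*

Unlike [BGM], we do not compute the implied constants. For $\Re r<0$ the constant in (3) is ineffective.

### Method

We first express the generating function of $g$, corrected at the squares, through products of a theta series and a divisor series (§2). We deduce that the corrected function differs from its circle-method approximation by a sequence with square-root cancellation against every additive character (§3). Theorem 1 follows by $L^6$–$L^{6/5}$ duality (§4).

For Theorem 2 we linearize $g(d)^r$ around the singular series and use the quadratic large sieve (§§5–6). Complex powers of $L(1,\chi)$ are handled by zero-density estimates, as in Granville and Soundararajan [GS]. Theorem 3 is simpler: it averages the classical class number bound for $T(d)$ from [Po, SSW], combined with genus theory (§7).

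### Notation

We write $e(t)=e^{2\pi it}$, and $\sum^*$ denotes a sum over reduced residues. The divisor function $\tau$ is taken to vanish off the positive integers, and $\omega(n)$ counts distinct prime factors. The value of $\varepsilon$ may change from line to line. Note that $g(d)\ll d^{1/2+\varepsilon}$.

For $(b,s)=1$ let $G(b,s)=\sum_{m\bmod s}e(bm^2/s)$. Then $|G(b,s)|^2$ equals $s$, $0$ or $2s$ according as $s$ is odd, $2\,\|\,s$ or $4\mid s$. Define
$$A_s(d)=s^{-2}\sum_{b\bmod s}^*G(b,s)e(-bd/s),\qquad \mathfrak S_R(d)=\sum_{s\le R}A_s(d).$$
Orthogonality of additive characters gives
$$\rho_d(q)=\sum_{s\mid q}sA_s(d).\tag{5}$$
In particular $A_s(d)$ is real and multiplicative in $s$.

## 2. An exact formula

Writing $d-m^2=qk$ and squaring the inequalities, as in [BGM, §2.1], we have
$$g(d)=\#\{(m,q,k)\in\mathbb Z_{>0}^3:\ m^2+qk=d,\ |q-k|<2m\}.\tag{6}$$
Define $g^*(d)=g(d)$ if $d$ is not a square, and $g^*(n^2)=g(n^2)+3n-1$ for $n\ge1$.

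**Lemma 1.** *For all $d\ge1$,*
$$g^*(d)=\sum_{j\ge1,\ j\text{ odd}}\tau(4d-j^2)-\sum_{m\in\mathbb Z}\Big(\tau\Big(\frac{d-m^2}2\Big)-\tau\Big(\frac{d-m^2}4\Big)\Big).$$

*Proof.* Among all solutions $(m,q,k)\in\mathbb Z^3$ of $m^2+qk=d$, let $N_1$ count those with $q,k>0$, and let $N_2$ count those with $|q-k|<2m$. We compute $N_2-N_1$ in two ways. Put $\delta=1$ if $d=n^2$ with $n\geq1$, and $\delta=0$ otherwise.

Splitting according to the sign of $qk$ gives $N_2=2g(d)+\delta(8n-3)+2Z$, where
$$Z=\#\{(m,q,k)\in\mathbb Z_{>0}^3:\ m^2-qk=d,\ q+k<2m\}.$$
We use the substitution $(m',q,k')=(m-q,\ q,\ 2m-q-k)$, familiar from Zagier's reduction theory [Z2, §13]. It maps this set bijectively onto the triples counted by $N_1$ for which $2m'+q-k'>0$.

The involution $(m',q,k')\mapsto(-m',k',q)$ changes the sign of $2m'+q-k'$. This quantity vanishes exactly when $d=n^2$, $q+k'=2n$ and $m'=n-q$. Hence $2Z=N_1-\delta(2n-1)$, and so $N_2-N_1=2g^*(d)$.

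On the other hand, $N_1=\sum_{m\in\mathbb Z}\tau(d-m^2)$. The substitution
$$(j,U,V)=(q+k,\ 2m+q-k,\ 2m-q+k)$$
shows that $N_2$ counts the integer solutions of $j^2+UV=4d$ with $U,V>0$ and $4\mid U+V$.

For odd $j$ the last condition is automatic. For even $j$ it says that $(U/2)(V/2)$ is a factorization of $N=d-(j/2)^2$ into two integers of the same parity. There are $\tau(N)-2\tau(N/2)+2\tau(N/4)$ such factorizations. Subtracting $N_1$ proves the lemma. ∎

For $\Im z>0$ let $\vartheta(z)=\sum_{n\in\mathbb Z}e(n^2z)$ and $D(z)=\sum_{n\ge1}\tau(n)e(nz)$. Lemma 1 says that $F(z)=\sum_{d\ge1}g^*(d)e(dz)$ satisfies
$$F(z)=\frac18\big(\vartheta(z/4)-\vartheta(z)\big)\sum_{j=0}^3i^jD\Big(\frac{z+j}4\Big)-\vartheta(z)\big(D(2z)-D(4z)\big).\tag{7}$$

## 3. Fourier approximation of $g^*$

### 3.1. The divisor series near a rational point

Let $(a,c)=1$, $c\ge1$ and $a\bar a\equiv1\pmod c$. We use the standard properties of the Estermann function $\mathcal D(u,a/c)=\sum_n\tau(n)e(an/c)n^{-u}$; see [Ju, §1.1] and [BC]. It is meromorphic, with polynomial growth in vertical strips. Its only pole is at $u=1$, with polar part
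$$c^{-1}(u-1)^{-2}+2c^{-1}(\gamma-\log c)(u-1)^{-1}.$$
It satisfies
$$\mathcal D(u,\tfrac ac)=2(2\pi)^{2u-2}c^{1-2u}\Gamma(1-u)^2\big(\mathcal D(1-u,\tfrac{\bar a}c)-\cos(\pi u)\,\mathcal D(1-u,-\tfrac{\bar a}c)\big)$$
and, with $((t))$ the sawtooth function,
$$\mathcal D(0,\tfrac ac)=\frac14-\frac i2\sum_{j=1}^{c-1}((\bar aj/c))\cot(\pi j/c).$$
Put $K(a/c)=1+|\mathcal D(0,a/c)|/c$.

The next two lemmas are simple forms of known results; compare [BC] and [Be]. We include proofs for the uniformity we need.

**Lemma 2.** *Let $\Re w>0$ and $v=4\pi^2/(c^2w)$. With an absolute implied constant,*
$$D\Big(\frac ac+\frac{iw}{2\pi}\Big)=\frac{\gamma-\log(c^2w)}{cw}+O\Big(cK(a/c)+c|v|^{-1/2}+c|v|\sum_{n\ge1}\tau(n)e^{-n\Re v}\Big).$$

*Proof.* The left side equals $\frac1{2\pi i}\int_{(2)}\Gamma(u)\mathcal D(u,a/c)w^{-u}\,du$. Move the contour to $u=-\frac12+it$. The poles at $1$ and $0$ contribute the main term and $\mathcal D(0,a/c)$. By the functional equation, the integrand on the new line is
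$$\frac c{2\pi}v^u\Gamma(1-u)\Big(-\frac{\mathcal D(1-u,\bar a/c)}{\cosh\pi t}+i\tanh(\pi t)\,\mathcal D(1-u,-\bar a/c)\Big).$$
Both values of $\mathcal D$ here are $O(1)$, and
$$v^u\Gamma(1-u)\ll|v|^{-1/2}(1+|t|)\,e^{-t\arg v-\pi|t|/2},\qquad|\arg v|<\pi/2 .$$
So the first term contributes $O(c|v|^{-1/2})$.

Choose $\eta\in\{\pm1\}$ with $\eta\arg v\le0$. Replacing $\tanh\pi t$ by $\eta$ also costs $O(c|v|^{-1/2})$. Indeed, $\tanh\pi t-\eta\ll e^{-2\pi|t|}$ when $\eta t>0$, and $e^{-t\arg v}\le1$ when $\eta t\le0$. By Mellin inversion, what remains is
$$\frac{i\eta cv}{2\pi}\sum_n\tau(n)e(-\bar an/c)e^{-nv}.\qquad∎$$

**Lemma 3.** *We have $K(a/c)\ll\log2c$ and $\sum^*_{a\bmod c}K(a/c)^6\ll c$.*

*Proof.* Pair $j$ with $c-j$, and use $\cot(\pi j/c)=c/(\pi j)+O(1)$ for $j\le c/2$. This gives
$$K(a/c)\ll1+\sum_{J}|V_J(\bar a/c)|,\qquad V_J(t)=\sum_{J\le j<2J,\ j\le c/2}\frac{((jt))}j,$$
where $J=1,2,4,\dots$ runs up to $c/2$. Since $|V_J|\le1$, the first bound follows.

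Franel's formula $\int_0^1((jt))((j't))\,dt=(j,j')^2/(12jj')$ gives $\int_0^1V_J^2\ll1/J$. The function $V_J^2$ has variation $O(J)$ on $[0,1]$. Therefore
$$\frac1c\sum_{a\bmod c}V_J(a/c)^6\le\frac1c\sum_{a\bmod c}V_J(a/c)^2\ll\frac1J+\frac Jc .$$
Minkowski's inequality finishes the proof, since $\sum_J(1/J+J/c)^{1/6}\ll1$. ∎

### 3.2. The main estimate

From now on $x\ge2$ and
$$B=\sqrt x,\qquad M(d)=\kappa\sqrt d\,\mathfrak S_B(d),\qquad E(d)=g^*(d)-M(d).$$
Define functions on $\mathbb R/\mathbb Z$ by
$$\mathcal M(\alpha)=\sum_{d\ge1}M(d)e^{-d/x}e(d\alpha),\qquad\mathcal E(\alpha)=\sum_{d\ge1}E(d)e^{-d/x}e(d\alpha).$$

**Proposition 4.** *We have*
$$\|\mathcal E\|_\infty\ll x^{3/4}\log x,\qquad \|\mathcal E\|_6\ll x^{3/4},\qquad\|\mathcal M\|_{6/5}\ll x^{3/4}.$$

*Proof.* Let $0\le\alpha\le1$ and $z=\alpha+i/(2\pi x)$, so that $\mathcal E(\alpha)=F(z)-\mathcal M(\alpha)$. For a reduced fraction $b/s$ put
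$$w_{b/s}=\frac1x-2\pi i\Big(\alpha-\frac bs\Big),\qquad\text{so that}\qquad z=\frac bs+\frac{iw_{b/s}}{2\pi}.$$

*Step 1: the shape of $F$.* Suppose that
$$s\le B,\qquad|s\alpha-b|\le1/B.\tag{8}$$
Write $w=w_{b/s}$ and
$$Y=\Re\frac1{s^2w}=(Bs|w|)^{-2}.$$
By (8) we have $Y\gg1$. Every argument of $\vartheta$ or $D$ in (7) has the form $a/c+i\lambda w/(2\pi)$, with $(a,c)=1$, $c\in\{s/4,s/2,s,2s,4s\}$ and $\lambda\in\{\frac14,1,2,4\}$.

Poisson summation gives
$$\vartheta\Big(\frac ac+\frac{i\lambda w}{2\pi}\Big)=\frac1c\sqrt{\frac\pi{\lambda w}}\sum_{h\in\mathbb Z}e^{-\pi^2h^2/(c^2\lambda w)}\sum_{m\bmod c}e\Big(\frac{am^2+hm}c\Big),$$
and the inner sum has modulus at most $\sqrt{2c}$. Let $\vartheta_0$ be the term $h=0$. For an absolute $\delta>0$, each theta factor in (7) satisfies
$$\vartheta\ll(s|w|)^{-1/2}=B^{1/2}Y^{1/4}\le Bs^{-1/2},\qquad\vartheta-\vartheta_0\ll B^{1/2}e^{-\delta Y}.$$
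Let $D_0$ be the main term supplied by Lemma 2. Since $1/(s^2|w|)=(B/s)Y^{1/2}$, each divisor factor satisfies
$$D_0\ll BY\log(2B/s),\qquad D-D_0\ll sK(a/c)+Be^{-\delta Y}.$$
Now use $\vartheta D-\vartheta_0D_0=\vartheta(D-D_0)+(\vartheta-\vartheta_0)D_0$ in (7). We obtain
$$F(z)=w^{-3/2}(U\log w+V)+O\big(B^{3/2}(\log(2B/s)+K^*(b/s))\big).\tag{9}$$
Here $U$ and $V$ depend only on $b/s$. The quantity $K^*(b/s)$ is the sum of $K$ over the six fractions $2b/s$, $4b/s$ and $(b/s+j)/4$, $0\le j\le3$, written in lowest terms.

*Step 2: the constants.* Fix $b/s$. Consider the bounded region $m,q,k>0$, $|q-k|<2m$, $m^2+qk\le y$. Its volume is
$$\int_0^ydt\int_0^{\sqrt t}dm\int_{\sqrt t-m}^{\sqrt t+m}\frac{dq}q=\int_0^y\kappa\sqrt t\,dt .$$
The mean of $e(b(m^2+qk)/s)$ over $(\mathbb Z/s\mathbb Z)^3$ is $s^{-2}G(b,s)$. Counting the triples in (6) in residue classes modulo $s$ therefore gives
$$\sum_{d\le y}g^*(d)e(bd/s)=\Big(\frac23\kappa s^{-2}G(b,s)+o(1)\Big)y^{3/2}\qquad(y\to\infty),$$
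the correction at the squares being $O(y)$.

Take $\alpha=b/s$, so that $w=1/x$, and let $x\to\infty$. By partial summation, $F(z)=(\kappa\Gamma(3/2)s^{-2}G(b,s)+o(1))x^{3/2}$. Comparison with (9) shows that
$$U=0,\qquad V=\kappa\Gamma(3/2)s^{-2}G(b,s).$$

*Step 3: the shape of $\mathcal M$.* The Lipschitz formula
$$\sum_{d\ge1}\sqrt d\,e^{-dw}=\Gamma(3/2)\sum_{n\in\mathbb Z}(w+2\pi in)^{-3/2}$$
gives
$$\mathcal M(\alpha)=\kappa\Gamma(3/2)\sum_{s\le B}\ \sum_{b\in\mathbb Z,\ (b,s)=1}s^{-2}G(b,s)\,w_{b/s}^{-3/2}.\tag{10}$$
At most $1+4B\eta$ of these fractions satisfy $|s\alpha-b|\le\eta$. Indeed, the corresponding points $(s,b)$ lie, together with the origin, in a parallelogram of area $2B\eta$. When they are ordered by slope, consecutive points span with the origin non-overlapping triangles of area at least $1/2$.

List the values $|s\alpha-b|$, with multiplicity, as $\eta_0\le\eta_1\le\cdots$. Then $\eta_j\ge j/(4B)$. Hence the terms of (10) with $j\ge1$ contribute $\ll\sum_{j\ge1}\eta_j^{-3/2}\ll B^{3/2}$.

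By Dirichlet's theorem, the fraction $b/s$ with $j=0$ satisfies (8). Its term in (10) is exactly the main term of (9). For this fraction we conclude that
$$\mathcal E(\alpha)\ll B^{3/2}\big(\log(2B/s)+K^*(b/s)\big),\qquad\mathcal M(\alpha)\ll(s|w_{b/s}|)^{-3/2}+B^{3/2}.$$

*Step 4: the norms.* The bound for $\|\mathcal E\|_\infty$ now follows from Lemma 3.

In (8) we have $0\le b\le s$. For fixed $s$, each class modulo 1 occurs $O(1)$ times among the fractions defining the numbers $K^*(b/s)$. So Lemma 3 gives $\sum_bK^*(b/s)^6\ll s$. The arc (8) has length $2/(sB)$, and thus
$$\|\mathcal E\|_6^6\ll B^8\sum_{s\le B}\log^6(2B/s)\ll B^9 .$$
Finally, $\int_{\mathbb R}|w_{b/s}|^{-9/5}\,d\alpha\ll x^{4/5}$, so
$$\|\mathcal M\|_{6/5}^{6/5}\ll B^{9/5}+x^{4/5}\sum_{s\le B}s^{-4/5}\ll B^{9/5}.\qquad∎$$

**Corollary 5.** *Uniformly for $y\le x$ and $\alpha\in\mathbb R$,*
$$\sum_{d\le x}E(d)^2\ll x^{3/2},\qquad\sum_{d\le y}E(d)e(d\alpha)\ll x^{3/4}\log^2x,\qquad\sum_{d\le y}M(d)E(d)\ll x^{3/2}.$$

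*Proof.* The first bound follows from Parseval's identity and $\|\mathcal E\|_2\le\|\mathcal E\|_6$.

Let $\mathcal E_y$ be the part of the Fourier series of $\mathcal E$ with $d\le y$. The $L^1$ bound for the Dirichlet kernel gives $\|\mathcal E_y\|_\infty\ll\|\mathcal E\|_\infty\log x$. The theorem of M. Riesz gives $\|\mathcal E_y\|_6\ll\|\mathcal E\|_6$. By Hölder's inequality,
$$\sum_{d\le y}M(d)E(d)e^{-2d/x}=\int_0^1\mathcal E_y\overline{\mathcal M}\ll\|\mathcal E\|_6\|\mathcal M\|_{6/5}\ll x^{3/2}.$$
Partial summation removes the exponential weights. ∎

## 4. Proof of Theorem 1

Summing geometric series, for $y\le x$ we get
$$\sum_{d\le y}\mathfrak S_B(d)=y+O\Big(\sum_{s\le B}s^{-1/2}\log2s\Big)=y+O(x^{1/4}\log x).$$
Partial summation and Corollary 5 give $\sum_{d\le x}g^*(d)=\frac23\kappa x^{3/2}+O(x^{3/4}\log^2x)$. Subtracting $\sum_{n\le B}(3n-1)=\frac32x+O(\sqrt x)$ proves (1).

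For (2) we need two lemmas. The values of $|G(b,s)|$ give
$$\sigma:=\sum_{s\ge1}\sum_{b\bmod s}^*\frac{|G(b,s)|^2}{s^4}=\frac{13}{12}\prod_{p>2}\frac{1-p^{-3}}{1-p^{-2}}=\frac{13}{14}\frac{\zeta(2)}{\zeta(3)}.$$

**Lemma 6.** *For $1\le y\le x$ we have $\sum_{d\le y}\mathfrak S_B(d)^2=\sigma y+O(B)$.*

*Proof.* For $S=1,2,4,\dots$ with $S\le B$, let
$$P_S=\sum_{S\le s<2S,\ s\le B}A_s .$$
Let $\nu_S$ be the sum of the squared moduli of the Fourier coefficients of $P_S$. Then $\nu_S\ll1/S$ and $\sum_S\nu_S=\sigma+O(1/B)$. By the large sieve, the sum of $P_S(d)^2$ over any interval of length at most $S^2$ is $\ll S^2\nu_S\ll S$.

Let $R\le S$ be powers of 2, and put
$$W(d)=R^{-2}\sum_{0\le h<R^2}\mathbf 1_{[1,y]}(d-h).$$
The function $W-\mathbf 1_{[1,y]}$ is bounded and supported on two intervals of length $R^2$. By Cauchy–Schwarz,
$$\sum_{d\le y}P_R(d)P_S(d)=\sum_dW(d)P_R(d)\overline{P_S(d)}+O(\sqrt{RS}).$$
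Expand the right side into additive characters. Equal frequencies occur only if $R=S$, and then they contribute $\lfloor y\rfloor\nu_S$.

For $\beta\notin\mathbb Z$, with $\|\beta\|$ the distance to the nearest integer,
$$\sum_dW(d)e(d\beta)\ll\frac1{\|\beta\|}\min\Big(1,\frac1{R^2\|\beta\|}\Big)\le R^{-1/2}\|\beta\|^{-5/4}.$$
For fixed $s,s'$, the difference $b/s-b'/s'$ is a multiple of $1/[s,s']$, and it takes each value modulo 1 at most $(s,s')$ times. The sum of $\|b/s-b'/s'\|^{-5/4}$ over unequal frequencies is therefore $\ll(ss')^{5/4}$. So the unequal frequencies contribute
$$\ll R^{-1/2}\sum_{R\le s<2R}\ \sum_{S\le s'<2S}(ss')^{-3/2+5/4}\ll R^{1/4}S^{3/4}.$$
The sum of $\sqrt{RS}+R^{1/4}S^{3/4}$ over powers of two with $R\le S\le B$ is $O(B)$. ∎

**Lemma 7.** *For $N\ge1$,*
$$\sum_{n\le N}g(n^2)=\frac{\log2}{\zeta(2)}N^2\log N+O(N^2).$$

*Proof.* Put $u=n-m$ and $v=n+m$. The sum counts triples of positive integers $u<q<v$ with $q\mid uv$, $u\equiv v\pmod2$ and $u+v\le2N$.

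Write $u=ab$ and $q=ac$ with $(b,c)=1$. Then $q\mid uv$ means that $v=ct$ for an integer $t$. The conditions become
$$b<c,\qquad0<a<t,\qquad ab+ct\le2N,\qquad ab\equiv ct\pmod 2.$$
For fixed coprime $b<c\le2N$, we are counting the points $(a,t)$ of a lattice of index 2 in a triangle. The triangle has area $2N^2/(c(b+c))$ and diameter $O(N/c)$. So there are $N^2/(c(b+c))+O(N/c)$ such points, and the errors sum to $O(N^2)$.

The lemma now follows from
$$\sum_{b<c,\ (b,c)=1}\frac1{b+c}=\frac{\varphi(c)}c\log2+O\Big(\frac{\tau(c)}c\Big),\qquad\sum_{c\le2N}\frac{\varphi(c)}{c^2}=\frac{\log N}{\zeta(2)}+O(1).\qquad∎$$

By Corollary 5, Lemma 6 and partial summation,
$$\sum_{d\le x}g^*(d)^2=\sum_{d\le x}M(d)^2+O(x^{3/2})=\tfrac12\kappa^2\sigma x^2+O(x^{3/2}),$$
and $\frac12\kappa^2\sigma=c_0$. By Lemma 7 and partial summation,
$$\sum_{d\le x}\big(g^*(d)^2-g(d)^2\big)=6\sum_{n\le B}n\,g(n^2)+O(B^3)=\frac{4\log2}{\zeta(2)}B^3\log B+O(B^3).$$
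Subtracting proves (2). ∎

## 5. Powers of the singular series

From here on $x$ is large, and implied constants may depend on $r$ and $\varepsilon$.

### 5.1. Admissible functions

For a positive rational $\Delta$, let $\chi_\Delta$ be the Kronecker symbol $(\frac\Delta\cdot)$ if $\Delta$ is an integer congruent to $0$ or $1$ modulo 4. Otherwise let $\chi_\Delta=0$. Put
$$\psi_{f,n}(d)=\chi_{4d/f^2}(n).$$
Write $4d=\Delta_0\ell^2$, where $\Delta_0$ is a fundamental discriminant or $1$. Then $\chi_{4d/f^2}$ is not identically zero exactly when $f\mid\ell$.

Call a function $\Phi$ on the integers $1\le d\le x$, depending on $x$, *admissible* if
$$\Phi=\sum_{f\le2B}\ \sum_{n\le x^A}\frac{a(f,n)}{fn}\,\psi_{f,n}$$
with $A$ fixed and $a(f,n)\ll x^\varepsilon$ for every $\varepsilon>0$. Admissible functions are $O(x^\varepsilon)$.

*Products of admissible functions are admissible.* Indeed, let $f=[f_1,f_2]$. Then $\psi_{f_1,n_1}\psi_{f_2,n_2}$ equals $\psi_{f,n_1n_2}$ if $(n_1,f/f_1)=(n_2,f/f_2)=1$, and it vanishes otherwise. The new coefficients are bounded using $f\le f_1f_2$ and the divisor bound.

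**Lemma 8.** *Let $|a_n|\le1$, $Y\le4x$, $N>0$ and $j\in\{1,2\}$. Then*
$$\sum_{1\le\Delta\le Y}\Big|\sum_{N<n\le x^A}\frac{a_n\chi_\Delta(n)}n\Big|^j\ll_A x^\varepsilon\big(YN^{-j/2}+Y^{1/2}\big).$$

*Proof.* Heath-Brown's quadratic large sieve [HB, Theorem 1], with quadratic reciprocity, gives
$$\sum_{m\le X}\Big|\sum_{n\le X'}b_n\Big(\frac mn\Big)\Big|^2\ll(XX')^\varepsilon(X+X')\sum_n|b_n|^2,$$
where $m$ runs over squarefree and $n$ over odd squarefree positive integers.

Write $\Delta=t^2m$ with $m$ squarefree. Write $n=ln_0$, where $n_0$ is odd and squarefree and $l$ is a square or twice a square. Fix $t$ and put $X=Y/t^2$. For each $l$, split the range $n_0>N/l$ dyadically and apply the large sieve. By Minkowski's inequality, the $\ell^2$ norm in $m$ of the inner sum in the lemma is
$$\ll x^\varepsilon\sum_{l\le x^A}\frac1l\Big(\frac{Xl}N+1\Big)^{1/2}\ll x^\varepsilon\Big(\frac XN+1\Big)^{1/2}.$$
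By Cauchy–Schwarz, its $\ell^1$ norm is $\ll x^\varepsilon(XN^{-1/2}+X^{1/2})$. Summing over $t\le\sqrt Y$ proves both cases. ∎

**Lemma 9.** *If $\Phi$ is admissible, there is a number $\nu$, independent of $y$, such that uniformly for $1\le y\le x$,*
$$\sum_{d\le y}\Phi(d)=\nu y+O(x^{1/2+\varepsilon}),\qquad\sum_{d\le y}\Phi(d)E(d)\ll x^{1+\varepsilon}.$$

*Proof.* In the first sum, the terms with $n>x$ contribute $O(x^{1/2+\varepsilon})$ by Lemma 8 with $j=1$.

For $n\le x$, split $\Delta=4d/f^2$ into classes modulo 8. On each class, $\chi_\Delta(n)$ is a constant times the Jacobi symbol modulo the odd part of $n$. Apply the Pólya–Vinogradov inequality, or inclusion–exclusion if this symbol is principal. We get
$$\sum_{d\le y}\psi_{f,n}(d)=\nu_{f,n}\,y+O(\sqrt n\log2n)$$
for some number $\nu_{f,n}$. Summing over $f$ and $n$ gives the first assertion.

In the second sum, the part of $\Phi$ with $n>B$ has $\ell^2$ norm $O(x^{1/4+\varepsilon})$, by Lemma 8 with $j=2$. By Cauchy–Schwarz and Corollary 5, it contributes $O(x^{1+\varepsilon})$.

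Now let $n\le B$. As a function of the integer $\Delta$, $\chi_\Delta(n)$ has period $8n$. By Parseval and Cauchy–Schwarz, its Fourier coefficients have $\ell^1$ norm at most $\sqrt{8n}$. The indicator of $f^2\mid4d$ is an average of additive characters of $d$. So $\psi_{f,n}$ is a combination of additive characters of $d$ whose coefficients have $\ell^1$ norm at most $\sqrt{8n}$. By Corollary 5, these terms contribute
$$\ll x^{3/4+\varepsilon}\sum_{f\le2B}\sum_{n\le B}\frac1{f\sqrt n}\ll x^{1+\varepsilon}.\qquad∎$$

### 5.2. Good values of $d$

Call $d\le x$ *good* if it is not a square and $L(u,\chi_{\Delta_0})\ne0$ for $\Re u\ge9/10$, $|\Im u|\le2\log^2x$. Call the other $d\le x$ *bad*.

By [Mo, Theorem 12.2], the primitive $L$-functions of conductor at most $Q$ have altogether $\ll(Q^2T_0)^{2/9}\log^{14}(QT_0)$ zeros with $\Re u\ge9/10$ and $|\Im u|\le T_0$, for $T_0\ge2$. Each $\Delta_0$ arises from at most $2\sqrt{x/\Delta_0}$ integers $d\le x$. Since $4/9<1/2$, summing dyadically over $\Delta_0$ gives
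$$\#\{d\le x:\ d\text{ bad}\}\ll x^{1/2+\varepsilon}.\tag{11}$$

**Lemma 10.** *Let $r\in\mathbb C$. There is an admissible $\Phi$ such that, for all good $d$,*
$$L(1,\chi_{4d})^r=\Phi(d)+O(x^{-1+\varepsilon}),\qquad\log L(1,\chi_{4d})=\sum_{p\le\sqrt{\log x}}\frac{\chi_{4d}(p)}p+O(1).$$

*Proof.* Consider discs centred at $2+it$ with $|t|\le\log^2x$. In the disc of radius $1.1$, the function $L(u,\chi_{4d})$ has no zeros and has modulus at most $x^{O(1)}$. By the Borel–Carathéodory theorem, $\log L\ll\log x$ in the disc of radius $1.08$. Also $\log L\ll1$ in the disc of radius $1/2$. By the three circles theorem, for an absolute $\delta>0$,
$$\log L(u,\chi_{4d})\ll(\log x)^{1-\delta}\qquad(\Re u\ge19/20,\ |\Im u|\le\log^2x).$$

Let $\tau_r(n)$ be the Dirichlet coefficients of $\zeta^r$. Then
$$\sum_n\frac{\tau_r(n)\chi_{4d}(n)}ne^{-n/N}=\frac1{2\pi i}\int_{(1)}L(1+u,\chi_{4d})^r\,\Gamma(u)N^u\,du .$$
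Take $N=x^{20}$, and move the part of the contour with $|\Im u|\le\log^2x$ to $\Re u=-1/20$. The right side becomes $L(1,\chi_{4d})^r+O(x^{-1+\varepsilon})$. Truncating the left side at $n\le x^{21}$ gives an admissible function, with negligible error.

The same contour shift, applied to $\log L$ with $N=(\log x)^{20}$, gives
$$\log L(1,\chi_{4d})=\sum_{p\le N}\frac{\chi_{4d}(p)}p+O(1).$$
By Mertens' theorem, the primes $\sqrt{\log x}<p\le N$ contribute $O(1)$. ∎

### 5.3. The singular series

Zagier [Z1, Proposition 3] proved that
$$\sum_{q\ge1}\frac{\rho_d(q)}{q^u}=\frac{\zeta(u)}{\zeta(2u)}L(u,\chi_{\Delta_0})\sum_{tf\mid\ell}\frac{\mu(t)\chi_{\Delta_0}(t)}{t^u}f^{1-2u}=\frac{\zeta(u)}{\zeta(2u)}\sum_{f\mid \ell}f^{1-2u}L(u,\chi_{4d/f^2}).$$
Comparing coefficients and using (5), we get
$$\mathfrak S_B(d)=\sum_{h^2f^2n\le B}\frac{\mu(h)}{h^2fn}\,\psi_{f,n}(d).\tag{12}$$
In particular $\mathfrak S_B$ is admissible. For nonsquare $d$ define
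$$\mathfrak S(d)=\frac1{\zeta(2)}\sum_{f\mid\ell}\frac{L(1,\chi_{4d/f^2})}f .$$

**Lemma 11.**

(a) *We have $\sum_{d\le x,\ d\ne\square}|\mathfrak S(d)-\mathfrak S_B(d)|^2\ll x^{1/2+\varepsilon}$.*

(b) *For each $r\in\mathbb C$ there is an admissible $\Phi$ with $\mathfrak S(d)^r=\Phi(d)+O(x^{-1+\varepsilon})$ for all good $d$. In particular, $x^{-\varepsilon}\ll\mathfrak S(d)\ll x^\varepsilon$ for good $d$.*

*Proof.* (a) By (12) and the trivial bound for sums of a nonprincipal character,
$$\mathfrak S(d)-\mathfrak S_B(d)=\sum_{h\le x}\sum_{f\le2B}\frac{\mu(h)}{h^2f}\sum_{B/(hf)^2<n\le x^2}\frac{\psi_{f,n}(d)}n+O(x^{-1+\varepsilon}).$$
By Lemma 8 with $Y=4x/f^2$, the innermost sum has $\ell^2$ norm $O(hx^{1/4+\varepsilon})$. Now apply Minkowski's inequality.

(b) For $f\mid\ell$ we have $L(1,\chi_{4d/f^2})=L(1,\chi_{4d})\prod_{p\mid f}(1-\chi_{4d/f^2}(p)/p)^{-1}$. Also, $\chi_{4d/f^2}(p)$ equals $\chi_{\Delta_0}(p)$ if $p\nmid\ell/f$, and $0$ otherwise. Hence $\mathfrak S(d)=\zeta(2)^{-1}L(1,\chi_{4d})\beta(d)$, where
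$$\beta(d)=\prod_{p^k\|\ell,\ k\ge1}\beta_{p,k}(\chi_{\Delta_0}(p)),\qquad\beta_{p,k}(\eta)=\sum_{0\le j<k}p^{-j}+\frac{p^{-k}}{1-\eta/p}.$$
By Lemma 10, it suffices to show that $\beta^r$ is admissible.

For $j\ge1$ put $\gamma_{p,j}(\eta)=\beta_{p,j}(\eta)^r-\beta_{p,j-1}(0)^r$. Telescoping at each prime gives
$$\beta(d)^r=\sum_{f\mid\ell}\ \prod_{p^j\|f,\ j\ge1}\gamma_{p,j}\big(\chi_{4d/f^2}(p)\big).$$
For $i=0,1,2$, the $i$-th derivative of $\gamma_{p,j}$ on $[-1,1]$ is $O_r(p^{-j-i})$. So on $\{0,\pm1\}$ it agrees with a polynomial $a_0+a_1\eta+a_2\eta^2$ with $a_i\ll_r p^{-j-i}$. Multiplying out,
$$\beta^r=\sum_{f\le2B}\sum_{n\mid f^2}\frac{a(f,n)}{fn}\psi_{f,n},\qquad|a(f,n)|\le O_r(1)^{\omega(f)}\ll x^\varepsilon,$$
as required. The last assertion of (b) follows by taking $r=\pm1$. ∎

## 6. Proof of Theorem 2

We recall some classical facts; see [HK]. Let $d$ be a nonsquare, and let $h_d$ and $R_d$ be the class number and regulator of $\mathbb Z[\sqrt d]$. Then
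$$h_dR_d=\sqrt d\,L(1,\chi_{4d}).\tag{13}$$
The reduced quadratic irrationals of discriminant $4d$ fall into $h_d$ cycles under the continued fraction algorithm, and the product over each cycle is $e^{R_d}$. Each of them has the form $(m+\sqrt d)/q<2\sqrt d$, with $(m,q)$ counted by $g(d)$.

It follows that $g(d)\log(2\sqrt d)\ge\sqrt d\,L(1,\chi_{4d})$. By Siegel's theorem, which Lemma 10 replaces for good $d$,
$$x^{-\varepsilon}\ll H(d):=\frac{g(d)}{\kappa\sqrt d}\ll x^\varepsilon\qquad(d\le x,\ d\ne\square).\tag{14}$$

*Step 1: linearization.* Let $d\in(x/4,x]$ be good. By (14), Lemma 11(b) and Taylor's theorem,
$$H^r=\mathfrak S^r+r\mathfrak S^{r-1}(H-\mathfrak S)+O(x^\varepsilon|H-\mathfrak S|^2).$$
Insert $H=\mathfrak S_B+E/(\kappa\sqrt d)$. Note that $E(d)/\sqrt d\ll x^\varepsilon$ for all $d\le x$. By Lemma 11(b) and closure under products, there are admissible $\Phi_1,\Phi_2$ such that
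$$H^r=\Phi_1+\frac{\Phi_2E}{\sqrt d}+O\Big(x^\varepsilon\Big(\frac1x+|\mathfrak S-\mathfrak S_B|^2+\frac{E^2}x\Big)\Big).$$
The error terms sum to $O(x^{1/2+\varepsilon})$, by Lemma 11(a) and Corollary 5. By (11) and (14), the bad $d$ contribute $O(x^{1/2+\varepsilon})$ to the sum of $H^r$ over nonsquares and to the sum of $\Phi_1+\Phi_2E/\sqrt d$.

Put $\Sigma(y)=\sum_{d\le y,\ d\ne\square}H(d)^r$. Lemma 9 and partial summation give a number $\nu_x$ such that
$$\Sigma(y')-\Sigma(y)=\nu_x(y'-y)+O(x^{1/2+\varepsilon})\qquad(x/4\le y\le y'\le x).$$
Apply this on $[x/2,x]$ with both $x$ and $2x$. This shows that $\nu_{2x}-\nu_x\ll x^{-1/2+\varepsilon}$. So, along powers of two, $\nu_x=\nu(r)+O(x^{-1/2+\varepsilon})$ for a constant $\nu(r)$. Summing over dyadic intervals yields
$$\Sigma(x)=\nu(r)x+O(x^{1/2+\varepsilon}).\tag{15}$$

*Step 2: the constant.* Regard the $A_s$ as random variables on $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ with Haar measure. They are orthogonal and $\mathbb E A_s^2\le2/s^2$. Hence $\mathbf S=\sum_sA_s$ converges unconditionally in $L^2$.

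By (5), $\sigma_p=\sum_{k\ge0}A_{p^k}$. By multiplicativity, $\prod_{p\le P}\sigma_p\to\mathbf S$ in $L^2$ as $P\to\infty$. The $\sigma_p$ are independent, have mean 1 and are at least $1/2$. Since $|A_p|\le1/p$ and $|A_s|\le\sqrt{2/s}$, we also have $\sigma_p=1+O(1/p)$. Therefore
$$\mathbb E\sigma_p^r=1+O_r(p^{-2})\qquad(r\in\mathbb C).$$
So $C(r)$ converges absolutely, and each real moment of $\prod_{p\le P}\sigma_p$, positive or negative, is bounded in $P$. Fatou's lemma shows that $\mathbf S>0$ almost surely. Uniform integrability then gives $\mathbb E\mathbf S^r=C(r)$.

For $1\le R\le B$, the large sieve gives $\sum_{d\le x}|\mathfrak S_B(d)-\mathfrak S_R(d)|^2\ll x/R$. With Corollary 5, this gives
$$\frac1x\sum_{x/2<d\le x,\ d\ne\square}|H(d)-\mathfrak S_R(d)|^2\ll\frac1R+x^{-1/2}.$$
For fixed $R$ the function $\mathfrak S_R$ is periodic, and $\mathfrak S_R\to\mathbf S$ in $L^2(\widehat{\mathbb Z})$. Hence $H(d)$, for $d$ uniform among the nonsquares in $(x/2,x]$, converges in distribution to $\mathbf S$.

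By (15) with exponent $2\Re r$, the variables $H^r$ are bounded in $L^2$, and so uniformly integrable. Thus $\nu(r)=\mathbb E\mathbf S^r=C(r)$. This proves (3).

Formula (4) follows by partial summation, since the squares contribute $O(x^{(1+r)/2+\varepsilon})$. ∎

## 7. Proof of Theorem 3

Let $d$ be a nonsquare. The cycle of $\lfloor\sqrt d\rfloor+\sqrt d$ has length $T(d)$, and the product of two consecutive complete quotients exceeds 2. So $T(d)\le2R_d/\log2$. Genus theory gives $h_d\gg2^{\omega(d)}$. By (13),
$$T(d)/\sqrt d\ll2^{-\omega(d)}L(1,\chi_{4d}).$$

By (11), the bad $d$ contribute $O(x^{1/2+\varepsilon})$ to the sum in the theorem. Put
$$\theta=2^{-r},\qquad P=\sqrt{\log x},\qquad W=\prod_{p\le P}p=x^{o(1)}.$$
For good $d$, Lemma 10 gives $(T(d)/\sqrt d)^r\ll u(d)v(d)$, where
$$u(d)=\prod_{p\le P}\theta^{\mathbf 1_{p\mid d}}\,e^{r\chi_{4d}(p)/p},\qquad v(d)=\theta^{\#\{p\mid d:\ p>P\}}.$$
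The function $u$ has period $W$. By the Chinese remainder theorem,
$$\frac1W\sum_{a\bmod W}u(a)=\prod_{p\le P}\Big(1-\frac{1-\theta}p+O_r(p^{-2})\Big)\ll(\log P)^{\theta-1}.\tag{16}$$

The function $v$ is multiplicative and $0\le v\le1$. Shiu's theorem [Sh] gives, for $(a,q)=1$ and $q\le\sqrt X$,
$$\sum_{n\le X,\ n\equiv a\ (q)}v(n)\ll\frac X{\varphi(q)\log X}\exp\Big(\sum_{p\le X,\ p\nmid q}\frac{v(p)}p\Big).$$
For an arbitrary class $a\bmod W$, put $t=(a,W)$ and write $d=tn$. Then $v(d)=v(n)$, and $n$ lies in a reduced class modulo $W/t$. Hence
$$\sum_{d\le x,\ d\equiv a\ (W)}v(d)\ll\frac{x}{t\,\varphi(W/t)\log x}\cdot\frac t{\varphi(t)}\Big(\frac{\log x}{\log P}\Big)^\theta\ll\frac xW\Big(\frac{\log x}{\log P}\Big)^{\theta-1}.$$
Multiply by $u(a)$, sum over $a$, and use (16). This gives $\sum_{d\le x}u(d)v(d)\ll x(\log x)^{\theta-1}$, which proves the moment bound.

Finally, Markov's inequality gives
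$$\#\{d\le x:\ T(d)>\alpha\sqrt d\}\ll_r\alpha^{-r}x(\log x)^{2^{-r}-1},$$
and $r$ may be taken arbitrarily large. ∎
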